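# Logarithmic corrections beyond leading order for lattice animals in eight dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use renormalized field theory to calculate the number and the gyration radius of $N$-site lattice animals at the upper critical dimension $d=8$, to two orders beyond the leading logarithms. All universal coefficients are obtained in closed form. Eliminating the one non-universal scale gives a relation between the effective exponents with no adjustable parameter. We trace the disagreement between the two values of $\hat\nu$ quoted in the literature to a dangerously irrelevant coupling. Finally, we derive the finite-size behaviour on the eight-dimensional torus. Its logarithmic exponent is $\hat q=1/8$ rather than $1/6$, and the logarithmic Parisi-Sourlas relation changes accordingly.

## 1 Introduction

Lattice animals are the finite connected clusters that can be drawn on a lattice. They are the standard model for dilute, randomly branched polymers [1]. Let $Z_N$ count the $N$-site animals up to translation, and let $R_N$ be their root-mean-square radius of gyration. In eight dimensions one expects

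$$Z_N\sim\mu^NN^{-\theta}(\ln N)^{\hat\theta},\qquad R_N\sim N^{\nu}(\ln N)^{\hat\nu},\tag{1}$$

with $\theta=5/2$ and $\nu=1/4$.

The value $\hat\theta=1/3$ goes back to Lubensky and Isaacson [1]. Ruiz-Lorenzo [2] recovered it from the Parisi-Sourlas mapping [3] to the six-dimensional Yang-Lee problem. The value $\hat\nu=1/9$ was obtained by Fisher renormalization in Ref. [4], while Ref. [2] has been read as predicting $\hat\nu=-1/72$.

Von Ferber, Foster, Hsu and Kenna [5] tested these predictions on animals of up to 8000 sites. Their largest animals were compatible with $\hat\theta=1/3$, but an estimator independent of $\mu$ gave $0.58$. Their radii favoured $\hat\nu=1/9$ without reaching an asymptote. They also proposed the scaling relation $\hat\theta=(d-2)(\hat q-\hat\nu)$ with $\hat q=1/6$, where $\xi_L\sim L(\ln L)^{\hat q}$ is the critical correlation length in a system of size $L$.

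Leading logarithms alone are seldom enough to describe such data. Higher orders have been worked out for four-dimensional self-avoiding walks [6] and six-dimensional percolation [7], and we borrow from those works the idea of parametrizing observables by a running coupling. For animals, the lack of any prediction beyond leading order was noted in Ref. [8], and we know of none since.

Our main result supplies the next two orders. Define $w=w(N)$ by

$$\frac1w-b\ln w=\ln\frac N{N_0},\qquad b=\frac{214}{81}.\tag{2}$$

Then

$$Z_N=\mathcal A\,\mu^NN^{-5/2}\,w^{-1/3}\exp\left[A_1w+A_2w^2+O(w^3)\right],\tag{3}$$

$$R_N^2=\mathcal B\,N^{1/2}\,w^{-2/9}\exp\left[B_1w+B_2w^2+O(w^3)\right].\tag{4}$$

Only $\mu$, $\mathcal A$, $\mathcal B$ and $N_0$ depend on the model. With $\zeta_3=\zeta(3)$, $\delta=2-2\ln2$ and $\mathcal L=1-2^{-2}+4^{-2}-5^{-2}+\dots=0.781302\ldots$, the coefficients are

$$\begin{aligned}
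A_1&=\frac{200}{243},\qquad B_1=\frac{5\delta}9-\frac{200}{729}\approx0.0666,\\
A_2&=-\frac{116806}{19683}-\frac{128\zeta_3}{81}+2\mathcal L+\frac{\pi^2}{18}\approx-5.7230,\\
B_2&=-\frac{3368}{59049}-\frac{352\zeta_3}{243}+\frac{158\mathcal L}{81}-\frac{17\pi^2}{486}-\frac{490\delta}{243}-\frac{5\delta^2}{18}\approx-1.9616.
\end{aligned}\tag{5}$$

The value of $A_1$ fixes the normalization of $N_0$. We also obtain a universal excluded-volume ratio to the same order, and the finite-size scaling function on the torus with its first correction.

These results are derived in renormalized perturbation theory, like the leading exponents in Refs. [1, 2]. They are not mathematical theorems about the lattice model.

## 2 Scaling at the upper critical dimension

Give each site the fugacity $e^{-s}/\mu$. For small $s$, animals are described by the Parisi-Sourlas equation [3]

$$-\kappa\nabla^2\varphi+\tfrac12\lambda\varphi^2=s+i\eta,\qquad\overline{\eta(\mathbf x)\eta(\mathbf x')}=u\,\delta^d(\mathbf x-\mathbf x').\tag{6}$$

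Iterating it generates trees, and averaging over the Gaussian field $\eta$ makes them repel with strength $u$.

Let $G(p)$ be the response of $\overline\varphi$ to a modulation of $s$ with wave number $p$. Let $\chi=G(0)$, and let $C(p)$ be the connected correlation function of $\varphi$. We write $z_N=Z_N\mu^{-N}$ and denote the coefficient of $e^{-sN}$ by $[\,\cdot\,]_N$. For large $N$,

$$[-\overline\varphi]_N=Nz_N,\qquad[G(p)]_N=N^2z_N\Big(1-\frac{p^2R_N^2}8+\dots\Big),\qquad[-C(0)]_N=\sum_{n+m=N}nm\,z_nz_mV_{nm}.\tag{7}$$

Here $V_{nm}$ is the mean volume that two independent animals of sizes $n$ and $m$ exclude to each other. For site animals it counts the relative translations at which they overlap or touch.

The supersymmetry of Eq. (6) has two known consequences, valid to all orders [3, 9]. First, $\overline\varphi$ and $G$ can be computed in $D=d-2$ dimensions from the Yang-Lee action

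$$S=-\frac{4\pi\kappa}{u}\int d^Dx\left[\tfrac12\kappa(\nabla\varphi)^2+\tfrac16\lambda\varphi^3-s\varphi\right].\tag{8}$$

Second, there is the Ward identity

$$C(p)=\frac u\kappa\,\frac{\partial G}{\partial p^2}.\tag{9}$$

Brydges and Imbrie proved exact counterparts of both for continuum branched polymers [9]. For generic animals, the terms that break the supersymmetry are irrelevant [10]. We neglect irrelevant terms, which give relative corrections of order $N^{-1/2}$ times logarithms.

Without loops, $\overline\varphi=(2s/\lambda)^{1/2}$, $G^{-1}=\kappa p^2+(2\lambda s)^{1/2}$ and $C=-uG^2$. Eq. (7) then gives

$$z_N=\frac{N^{-5/2}}{\sqrt{2\pi\lambda}},\qquad R_N^2=8\kappa\sqrt{\frac{\pi N}{2\lambda}},\qquad V_{nm}=u\,nm.\tag{10}$$

The divergences of Eq. (8) can be absorbed into $\kappa$ and $\lambda$, leaving $\varphi$, $s$ and $u/\kappa$ unrenormalized. The loop-counting parameter is

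$$a=\frac{u\lambda^2}{(4\pi\kappa)^4}.\tag{11}$$

In minimal subtraction at scale $\Lambda$, the published three-loop flow [11, 12] reads

$$\Lambda\frac{da}{d\Lambda}=\frac32a^2-\frac{125}{72}a^3+\Big(\frac{33085}{10368}+\frac54\zeta_3\Big)a^4+O(a^5),\tag{12}$$

$$\Lambda\frac{d\ln\kappa}{d\Lambda}=\frac a6-\frac{13}{216}a^2+\Big(\frac{5195}{31104}-\frac{\zeta_3}{12}\Big)a^3+O(a^4).\tag{13}$$

At leading order,

$$a\simeq\frac2{3\ln(1/\Lambda)},\qquad u\propto\kappa\propto a^{1/9},\qquad\lambda\propto a^{1/2}\kappa^{3/2}\propto a^{2/3}.\tag{14}$$

Inserting these into Eq. (10) returns $\hat\theta=1/3$ and $\hat\nu=1/9$.

The value $-1/72$ belongs to a different length. In Ref. [2] the flow is stopped when the field conjugate to the canonically normalized order parameter is of order one. This means $\Lambda^4\propto s/\sqrt\kappa$, so $\Lambda^{-1}\sim s^{-1/4}|\ln s|^{-1/72}$. The correlation length, however, obeys

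$$\xi^{-4}=2\lambda s/\kappa^2\propto a^{1/2}s/\sqrt\kappa .$$

It exceeds $\Lambda^{-1}$ by a factor $a^{-1/8}$, and $-1/72+1/8=1/9$. The two calculations are therefore consistent, and only $1/9$ describes the size of an animal.

To go two orders further we need, besides Eqs. (12) and (13), the finite two-loop parts of the equation of state and of the stiffness.

## 3 Perturbative approach

We work in $D=6-2\epsilon$ dimensions and mark bare parameters with a subscript $0$. After rescaling the field, Eq. (8) is a cubic theory with coupling $g^2=-u_0\lambda_0^2/(4\pi\kappa_0^4)$. In a background $\varphi$, its propagator is $\mathcal G=(-\nabla^2+M)^{-1}$ with $M=\lambda_0\varphi/\kappa_0$. The one- and two-loop terms of the effective action are

$$\tfrac12\,\mathrm{Tr}\ln(-\nabla^2+M)-\frac{g^2}{12}\int d^Dx\,d^Dx'\,\mathcal G(\mathbf x,\mathbf x')^3.\tag{15}$$

Expanding to second order in gradients gives the factors $E$ and $Y$ in

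$$s=\tfrac12\lambda_0\overline\varphi^{\,2}E,\qquad G(p)^{-1}=\chi^{-1}+\kappa_0Yp^2+O(p^4).\tag{16}$$

In the proper-time representation of $\mathcal G$, the factor $\exp(-\int M)$ is averaged over a Brownian bridge of duration $\sigma$. Expand $M$ about the midpoint of $\mathbf x$ and $\mathbf x'$, and put $\mathbf r=\mathbf x-\mathbf x'$. Then $\int M$ has mean $\sigma[M+\frac1{24}(\mathbf r\cdot\nabla)^2M+\frac\sigma6\nabla^2M]$ and variance $\frac{\sigma^3}6(\nabla M)^2$. Hence

$$\mathcal G=\Big[1+\tfrac1{24}(\mathbf r\cdot\nabla)^2M\,\partial_M-\tfrac16\nabla^2M\,\partial_M^2-\tfrac1{12}(\nabla M)^2\partial_M^3\Big]\mathcal G_0(r;M),\tag{17}$$

where $\mathcal G_0$ is the propagator at constant $M$. Define

$$T=\mathcal G_0(0;1)=\frac{\Gamma(1-D/2)}{(4\pi)^{D/2}},\qquad P=\int d^Dr\,r^2\mathcal G_0(r;1)^3,$$

$$F(\omega)=\int d^Dr\,\mathcal G_0(r;\omega)\,\mathcal G_0(r;1)^2=I+\sum_{n\ge1}F_n(\omega-1)^n.$$

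Eq. (17) gives

$$\int d^Dr\,\mathcal G^3=IM^{D-3}+\Big[\frac{(D-4)P}{24D}-F_2\Big]M^{D-5}\nabla^2M-\frac32F_3M^{D-6}(\nabla M)^2.$$

After an integration by parts, the gradient terms become $QM^{D-6}(\nabla M)^2$, with

$$Q=(D-5)\Big[F_2-\frac{(D-4)P}{24D}\Big]-\frac32F_3.\tag{18}$$

The variation of the one-loop term with respect to $M$ is $\frac12\mathcal G(\mathbf x,\mathbf x)$, which follows from Eq. (17) at $\mathbf r=0$. Altogether,

$$E=1+g^2TM^{-\epsilon}-\frac{g^4}6(D-3)IM^{-2\epsilon},\qquad Y=1+\frac{g^2\Gamma(\epsilon)M^{-\epsilon}}{12(4\pi)^{D/2}}-\frac{g^4}6QM^{-2\epsilon}.\tag{19}$$

To reduce the integrals we use the standard integration-by-parts identity [13]

$$\omega(\omega-4)F'(\omega)=(D-3)(\omega-2)F(\omega)+(D-2)T^2(\omega^{D/2-1}-1).$$

Its Taylor expansion about $\omega=1$ yields

$$\begin{aligned}
F_1&=\frac{D-3}3I,\qquad F_2=\frac{(D-3)(D-8)}{18}I-\frac{(D-2)^2}{12}T^2,\\
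F_3&=\frac{(D-3)(D-5)(D-16)}{162}I-\frac{(D-2)^2(5D-26)}{216}T^2.
\end{aligned}\tag{20}$$

The Fourier transform of $r^2\mathcal G_0(r;1)$ is $(2D-8)(p^2+1)^{-2}+8(p^2+1)^{-3}$, so $P=(8-2D)F_1+8F_2$. These formulae can be checked in $D=1$, where $F=[4\sqrt\omega(2+\sqrt\omega)]^{-1}$ and $P=1/54$. Eq. (18) becomes

$$Q=\frac{(D-3)(D-5)(3D^2-16D-8)}{54D}\,I+\frac{(D-2)^2(80-2D-3D^2)}{144D}\,T^2.\tag{21}$$

It remains to find $I$. In proper times,

$$\hat I_D\equiv(4\pi)^DI=\int_0^\infty d^3\sigma\,e^{-\sigma_1-\sigma_2-\sigma_3}(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1)^{-D/2}.$$

Thus $\hat I_{D-2}$ is three times the mixed derivative of the $D$-dimensional integral with respect to two of its squared masses. By homogeneity that derivative equals $(4\pi)^D[\frac12(D-4)F_1-F_2]$, so

$$\hat I_{D-2}=\tfrac13(D-2)(D-3)\hat I_D+\Gamma(2-D/2)^2.$$

In two dimensions the integral converges, and $\hat I_2=4\int_0^\infty rK_0(r)^3dr=3\mathcal L$ [14]. Applying the recurrence twice gives

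$$(D-3)\hat I_{6-2\epsilon}=\frac{27}8\mathcal L-\frac{3(5-7\epsilon)\Gamma(\epsilon)^2}{4(2-\epsilon)(1-\epsilon)^2(1-2\epsilon)}+O(\epsilon).\tag{22}$$

Put $y=-g^2\Gamma(1+\epsilon)M^{-\epsilon}/(4\pi)^{D/2}$. Up to terms of order $\epsilon y^2$ and $y^3$, Eqs. (19), (21) and (22) give

$$\begin{aligned}
E&=1-\frac y{\epsilon(1-\epsilon)(2-\epsilon)}+y^2\left[\frac{5-7\epsilon}{8\epsilon^2(2-\epsilon)(1-\epsilon)^2(1-2\epsilon)}-\frac{9\mathcal L}{16}\right],\\
Y&=1-\frac y{12\epsilon}+y^2\left[\frac{5-12\epsilon+3\epsilon^2}{24\epsilon^2(1-\epsilon)(2-\epsilon)(3-\epsilon)}-\frac{\mathcal L}{144}\right].
\end{aligned}\tag{23}$$

We include the factor $\Gamma(1+\epsilon)(4\pi/\Lambda^2)^\epsilon$ in $a$ and choose $\Lambda^2=\lambda\overline\varphi/\kappa$. The poles are removed by

$$\ln\frac{\kappa_0}\kappa=\frac a{12\epsilon}+a^2\Big(\frac1{32\epsilon^2}-\frac{13}{864\epsilon}\Big),\qquad\ln\frac{\lambda_0}\lambda=\frac a{2\epsilon}+a^2\Big(\frac3{16\epsilon^2}-\frac{23}{96\epsilon}\Big),\tag{24}$$

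for which

$$y=a\Big(\frac{\lambda_0}\lambda\Big)^{2-\epsilon}\Big(\frac{\kappa_0}\kappa\Big)^{\epsilon-3}=a+\Big(\frac3{4\epsilon}-\frac5{12}\Big)a^2+\dots$$

The counterterms (24) reproduce the coefficients $125/72$ and $13/216$ in Eqs. (12) and (13). Neither number entered the calculation, so this is an independent check on Eq. (23). The finite factors $E_R=\lambda_0E/\lambda$ and $Y_R=\kappa_0Y/\kappa$ are

$$\ln E_R=-\frac34a+\Big(\frac{71}{64}-\frac{9\mathcal L}{16}\Big)a^2,\qquad\ln Y_R=-\Big(\frac{259}{5184}+\frac{\mathcal L}{144}\Big)a^2,\tag{25}$$

with errors $O(a^3)$.

## 4 Higher-order logarithmic corrections

Let $\alpha=3a/8$. The sign $\doteq$ will mean equality up to an additive constant and terms of higher order than those shown. Integrating Eqs. (12) and (13) gives

$$\begin{aligned}
-4\ln\Lambda&\doteq\frac1\alpha-\frac{250}{81}\ln\alpha+\Big(\frac{36755}{6561}+\frac{160\zeta_3}{27}\Big)\alpha,\\
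\ln\kappa&\doteq\frac19\ln\alpha+\frac{172}{729}\alpha-\Big(\frac{4750}{59049}+\frac{128\zeta_3}{243}\Big)\alpha^2.
\end{aligned}\tag{26}$$

Our choice of scale means $\Lambda^4=2\lambda s/(\kappa^2E_R)$, and $\lambda\propto\alpha^{1/2}\kappa^{3/2}$ holds exactly. Therefore $t=\ln(1/s)$ satisfies

$$t\doteq-4\ln\Lambda+\tfrac12\ln(\alpha/\kappa)-\ln E_R\doteq\frac1\alpha-b\ln\alpha+c_1\alpha,\qquad c_1=\frac{49103}{6561}+\frac{160\zeta_3}{27}.\tag{27}$$

We remove the last term by defining $v(t)$ through $1/v-b\ln v=t+\text{const}$, with the same constant as in Eq. (27). Then $\ln\alpha=\ln v+c_1v^2+O(v^3)$ and $dv/dt=-v^2/(1+bv)$.

Write $\overline\varphi=s^{1/2}e^f$, $\chi^2=s^{-1}e^h$ and $\kappa Y_R=e^k$. By Eq. (16), $f\doteq-\frac12\ln(\lambda E_R)$. Since $\chi=d\overline\varphi/ds$, we also have $h\doteq2f+2\ln(1-2\,df/dt)$. Eqs. (25)–(27) now give

$$\begin{aligned}
f&\doteq-\frac13\ln v+\frac{200}{243}v+f_2v^2,&f_2&=-\frac{125554}{19683}-\frac{128\zeta_3}{81}+2\mathcal L,\\
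h&\doteq-\frac23\ln v+\frac{76}{243}v+h_2v^2,&h_2&=2f_2+\frac{172}{27},\\
k&\doteq\frac19\ln v+\frac{172}{729}v+k_2v^2,&k_2&=\frac{23374}{59049}+\frac{32\zeta_3}{243}-\frac{4\mathcal L}{81}.
\end{aligned}\tag{28}$$

To pass to fixed $N$ we make the usual assumption that these expansions continue to complex $s$ and describe the dominant singularity. The transfer rule [15] is then

$$\big[s^{-j}e^{H(t)}\big]_N=N^{j-1}\,\frac1{\Gamma(j+\partial_t)}\,e^{H(t)}\Big|_{t=\ln N}.$$

Suppose $H=-c\ln v+H_1v+H_2v^2$, so that $H''+H'^2=-c(1-c)v^2+O(v^3)$. Expanding $\ln\Gamma$ to second order, with $\psi$ the digamma function, gives

$$\big[s^{-j}e^H\big]_N=\frac{N^{j-1}}{\Gamma(j)}\exp\Big[H\big(\ln N-\psi(j)\big)+\tfrac12\psi'(j)\,c(1-c)v^2+O(v^3)\Big].\tag{29}$$

We define $w=v(\ln N-\psi(-\frac12))$, which obeys Eq. (2). Taking $j=-\frac12$ and $H=f$, and using $\psi'(-\frac12)=4+\pi^2/2$, we obtain Eq. (3) with $A_2=f_2+\frac49+\frac{\pi^2}{18}$.

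For $j=1$ the argument of $H$ is larger by $\psi(-\frac12)-\psi(1)=\delta$, and $\psi'(1)=\pi^2/6$. Hence

$$\ln\big[s^{-1}e^H\big]_N\doteq-c\ln w+(H_1+c\delta)w+\Big[H_2-(cb+H_1)\delta-\frac{c\delta^2}2+\frac{\pi^2c(1-c)}{12}\Big]w^2.\tag{30}$$

By Eqs. (7) and (16), $N^2z_NR_N^2=8[s^{-1}e^{h+k}]_N$. We apply Eq. (30) with $c=5/9$, $H_1=400/729$ and $H_2=h_2+k_2$, and divide by Eq. (3). This gives Eq. (4) and completes the derivation of Eq. (5).

The first correction does not involve $N_0$:

$$Z_N\propto\mu^NN^{-5/2}(\ln N)^{1/3}\Big[1-\frac{214}{243}\frac{\ln\ln N}{\ln N}+O\Big(\frac1{\ln N}\Big)\Big],$$

$$R_N\propto N^{1/4}(\ln N)^{1/9}\Big[1-\frac{214}{729}\frac{\ln\ln N}{\ln N}+O\Big(\frac1{\ln N}\Big)\Big].\tag{31}$$

One can also eliminate $N_0$ to all orders. Let $\theta_{\rm eff}=-d\ln z_N/d\ln N$ and $\nu_{\rm eff}=d\ln R_N/d\ln N$, and put $x=\frac52-\theta_{\rm eff}$. Up to $O(w^4)$,

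$$x=\frac{w(1-3A_1w-6A_2w^2)}{3(1+bw)},\qquad\nu_{\rm eff}-\frac14=\frac{w(1-\frac92B_1w-9B_2w^2)}{9(1+bw)}.\tag{32}$$

Taking the ratio and substituting $w=3x+46x^2+O(x^3)$, we find

$$\nu_{\rm eff}=\frac14+\frac x3+r_2x^2+r_3x^3+O(x^4),\tag{33}$$

$$r_2=5\ln2-\frac{35}{27}\approx2.169,\qquad r_3=\frac{614}{27}r_2+18A_2-27B_2\approx-0.715.$$

Site animals, bond animals and trees in eight dimensions should all approach this one curve.

The coupling $w$ is itself measurable. Define the effective repulsion

$$u_N=\frac{\sum_{n+m=N}nm\,Z_nZ_mV_{nm}}{\sum_{n+m=N}n^2m^2Z_nZ_m}=\frac u\kappa\,\frac{[s^{-1}e^{h+k}]_N}{[s^{-1}e^h]_N},$$

where the second form follows from Eqs. (7) and (9). Eq. (30) gives

$$\ln u_N\doteq\frac19\ln w+\Big(\frac{172}{729}-\frac\delta9\Big)w+\Big(k_2+\frac{14\delta}{243}+\frac{\delta^2}{18}+\frac{\pi^2}{486}\Big)w^2.$$

As $w\to0$, Eq. (10) fixes $uN^2/R_N^8=\pi^2a/4$. Combining this with Eq. (4),

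$$\frac{u_NN^2}{R_N^8}=\frac{2\pi^2}3\,w\,\exp\Big[\frac{4-7\delta}3\,w+8.439\,w^2+O(w^3)\Big].\tag{34}$$

This ratio contains none of $\mu$, $\mathcal A$ and $\mathcal B$. Measuring it at one large size determines $N_0$, and with it the logarithmic corrections in both Eqs. (3) and (4).

We can now interpret the slopes reported in Ref. [5], which estimate $x\ln N$. By Eq. (31) this quantity approaches $1/3$ from above, and only as fast as $\ln\ln N/\ln N$. From Eqs. (2) and (32), $X=3x$ obeys

$$\ln N\doteq\frac1X-b\ln X-\Big[6A_2+\Big(\frac{46}9\Big)^2\Big]X.\tag{35}$$

As an illustration, assign the reported slope $0.58$ to $N=10^3$. Keeping one, two and three terms of Eq. (35) then predicts slopes of $0.50$, $0.57$ and $0.53$ at $N=7000$. A nearly constant slope well above $1/3$ is thus what the theory predicts, and a drop to $1/3$ over this range is not.

At $N=7000$, an error $\Delta$ in $\ln\mu$ changes the slope by $N\ln N\,\Delta\approx6\times10^4\Delta$. The uncertainty of $3\times10^{-6}$ quoted in Ref. [5] is about enough to turn $0.53$ into $1/3$. This suggests that the slope $1/3$ seen for the largest animals reflects the choice of $\mu$. We have made no fit to the raw data, and power-law corrections may matter at these sizes.

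## 5 Discussion

The relation $\hat\theta=(d-2)(\hat q-\hat\nu)$ of Ref. [5] uses $\hat q=1/6$, the value for a cubic theory on a six-dimensional torus [16, 17]. Dimensional reduction requires two infinite directions, so this value applies to animals with six periodic directions and two infinite ones. The fully periodic lattice needs a separate calculation. For it, Liu and Slade [18] conjectured the scaling profile of the complete graph, with logarithmic corrections that they did not specify. We derive these by the zero-mode method [19].

On a torus of side $L$, split $\varphi=\varphi_L+\varphi'$ and $\eta=\eta_L+\eta'$ into constant and non-constant modes. Take the running parameters at $\Lambda=1/L$, so that $a\simeq2/(3\ln L)$. The spatial average of Eq. (6) is

$$\tfrac12\lambda\varphi_L^2+\tfrac12\lambda\langle\varphi'^2\rangle=s+i\eta_L,\qquad\overline{\eta_L^2}=u/L^8.\tag{36}$$

Since $\eta_L$ only shifts $s$, averaging over it multiplies the $N$th coefficient by $e^{-\tau^2/2}$, where $\tau=N\sqrt u/L^4$.

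Consider $\tau$ of order one, and measure Eq. (36) in units of $\kappa^2/(\lambda L^4)$. Then $s$ and $\eta_L$ are of order $a^{1/2}$, so $\lambda\varphi_LL^2/\kappa$ is of order $a^{1/4}$. The non-constant modes are therefore nearly massless and can be treated perturbatively. The term containing $\langle\varphi'^2\rangle$ is of order $a$, and its mean at $\varphi_L=0$ is

$$-\frac{\lambda u}{2\kappa^2L^8}\sum_{\mathbf p\ne0}\frac1{p^4}=\frac{\lambda u}{96\pi^2\kappa^2L^4}.\tag{37}$$

The bulk divergence has been absorbed into $\mu$. The finite part follows from Jacobi's eight-square formula,

$$\sum_{\mathbf n\in\mathbb Z^8\setminus0}|\mathbf n|^{-2j}=16\,(1-2^{1-j}+2^{4-2j})\,\zeta(j)\zeta(j-3),$$

whose continuation to $j=2$ equals $-\pi^2/3$.

The shift (37) multiplies the $N$th coefficient by $\exp(\sqrt a\,\tau/6)$. The part of $\langle\varphi'^2\rangle$ linear in $\varphi_L$ is removed by a constant shift of $\varphi_L$. Its quadratic part and its fluctuations contribute at relative order $a$. The number of animals per site of the torus is therefore

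$$Z_N(L)=Z_N\exp\Big[-\frac{\tau^2}2+\frac\tau{\sqrt{54\ln L}}+O\Big(\frac{\ln\ln L}{\ln L}\Big)\Big].\tag{38}$$

The error includes the running of $\lambda$ between the scales $L$ and $R_N$. At leading order, Eq. (38) gives the profile of Ref. [18]:

$$\chi_L(s)\simeq\Big(\frac{N_L}{2\pi\lambda}\Big)^{1/2}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,e^{-\tau^2/2-sN_L\tau},\qquad N_L=\frac{L^4}{\sqrt u}.$$

By Eq. (14), the inverse width of the critical window and the critical susceptibility scale as

$$N_L\sim L^4(\ln L)^{1/18},\qquad\chi_L(0)\sim L^2(\ln L)^{13/36}.\tag{39}$$

At the smallest non-zero wave number $G(p)\simeq1/(\kappa p^2)$. The second-moment correlation length at $s=0$ is thus given by

$$\frac{\xi_L^2}{L^2}\simeq\frac{\kappa\chi_L(0)}{L^2}\simeq\frac{\Gamma(1/4)}{2^{7/2}\pi^{3/2}}\,(3\ln L)^{1/4},\tag{40}$$

so that $\hat q=1/8$.

The corresponding scaling relation follows from the non-renormalization of $u/\kappa$. By Eq. (10), this implies $u\sim(\ln N)^{2\hat\nu-\hat\theta}$. The torus cuts off the growth of animals when $uN^2\sim L^8$. At that size $(\xi_L/L)^8\sim R_N^8/(uN^2)\sim(\ln L)^{6\hat\nu+\hat\theta}$, and hence

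$$\hat\theta=d\,\hat q-(d-2)\,\hat\nu,\qquad d=8.\tag{41}$$

On the fully periodic lattice, the dimension is reduced only in the term containing $\hat\nu$. Eq. (41) is satisfied by $\hat\theta=1/3$, $\hat\nu=1/9$ and $\hat q=1/8$, whereas $(d-2)(\hat q-\hat\nu)$ would equal $1/12$.

We have extended the scaling forms for eight-dimensional lattice animals by two orders, reconciled the two quoted values of $\hat\nu$, and determined the finite-size logarithms. The series are asymptotic, and the scale $N_0$ must be measured for each lattice. Eq. (33) is free of that scale and needs only the partition sums and gyration radii, so it is the most direct test of the calculation.
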